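\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage[pdfborder={0 0 0}]{hyperref}
\usepackage{enumerate}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\IPC}{\mathrm{IPC}}
\newcommand{\DNR}{\mathrm{DNR}}
\newcommand{\conc}{{}^\frown}
\newcommand{\uh}{{\upharpoonright}}
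\renewcommand{\phi}{\varphi}

\begin{document}

\title[Factors of the Medvedev Lattice Capturing IPC]{The Arithmetical Hierarchy and Factors of the Medvedev Lattice Capturing IPC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the problem of producing a number $n$ and a set which is $\Sigma^0_n$ but not $\Pi^0_n$. We show that the factor of the Medvedev lattice by this problem has intuitionistic propositional logic (IPC) as its theory. This gives a parameter-free answer to Terwijn's question about natural factors. The proof also weakens the hypothesis of Kuyper's theorem on computably independent sets, to a condition which is necessary and sufficient when dependence between the columns is decidable. Finally, we show that some $\Pi^0_1$ class gives a factor capturing IPC, while the PA-complete sets, the diagonally non-computable functions and all singletons do not.
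\end{abstract}

\maketitle

\section{Introduction}

Kolmogorov proposed to read intuitionistic logic as a logic of problems. Medvedev \cite{medvedev} made this precise by identifying a problem with a set of functions, its solutions, and by comparing problems using Turing functionals. The resulting \emph{Medvedev lattice} $\M$ is a Brouwer algebra, so it validates intuitionistic propositional logic (IPC). However, it also validates $\neg p \vee \neg\neg p$, because falsity is interpreted as a problem without any solutions.

One can instead interpret falsity as some other problem $\B$, which amounts to passing to the factor $\M/\B$. Skvortsova \cite{skvortsova} constructed a $\B$ such that the theory of $\M/\B$ is exactly IPC. Her problem is built for this purpose from an initial segment of the Turing degrees, and Terwijn \cite{terwijn} asked whether a natural problem can do the same. For the Muchnik lattice, Kuyper \cite{kuyper-muchnik} found several natural examples, such as the non-low functions. For the Medvedev lattice he proved in \cite[Theorem 1.1]{kuyper} that
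\begin{equation}\label{eq-kuyper}
\Th\left(\M / \left\{i \conc f \mid f \geq_T A^{[i]}\right\}\right) = \IPC
\end{equation}
whenever $A$ is \emph{computably independent}, meaning that no column $A^{[i]}$ is computable from the join of all the other columns. This factor depends on the parameter $A$, and Kuyper presented it as a step towards an answer. We know of no later improvement, although Ganchev, Shafer, Slaman, Sorbi and Soskova \cite{gssss} recently adapted the method to the Dyment lattice.

Our main theorem gives a factor without parameters. It comes from the problem of witnessing that the arithmetical hierarchy is proper at some level.

\begin{thm}\label{thm-main}
$\Th\left(\M / \left\{n \conc A \mid A \text{ is } \Sigma^0_n \text{ but not } \Pi^0_n\right\}\right) = \IPC$.
\end{thm}

We derive this from a general result. Write $\bigotimes_i \B_i$ for $\{i \conc f \mid i \in \omega,\ f \in \B_i\}$, and $C(\B)$ for the upward closure of $\B$ under Turing reducibility. Call a sequence $\B_0,\B_1,\dots$ \emph{weakly independent} if for every $n \geq 1$ there are $f_1,\dots,f_n \in \bigcup_i \B_i$ and a computable $F\colon \omega \to \{1,\dots,n\}$ such that, for all $i$, the join $\bigoplus_{l \neq F(i)} f_l$ computes no element of $\B_i$.

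\begin{thm}\label{thm-general}
Let $\B_0,\B_1,\dots$ be a weakly independent sequence of countable subsets of $2^\omega$. Then $\Th(\M/\B) = \IPC$ in each of the following cases:
\begin{enumerate}[\rm (a)]
\item $\B = \bigotimes_i C(\B_i)$;
\item $\B = \bigotimes_i \B_i$, and every $\B_i$ is a singleton;
\item $\B = \bigotimes_i \B_i$, and every $\B_i$ is closed under finite changes.
\end{enumerate}
\end{thm}

Case (a) contains Kuyper's theorem. In particular, \eqref{eq-kuyper} already holds if no column is computable from finitely many others, and by (b) the upward closure can then be dropped. Under an effectiveness assumption we obtain the exact condition.

\begin{thm}\label{thm-exact}
Let $A$ be such that the relation $A^{[j]} \leq_T \bigoplus_{i \in D} A^{[i]}$, between numbers $j$ and finite sets $D$, is decidable. The following are equivalent:
\begin{enumerate}[\rm (i)]
\item Equation \eqref{eq-kuyper} holds.
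\item The sequence $\{A^{[0]}\},\{A^{[1]}\},\dots$ is weakly independent.
\item For every $n \geq 1$ there are columns $f_1,\dots,f_n$ of $A$ such that no column of $A$ is computable from each of the $n$ joins $\bigoplus_{l \neq m} f_l$, $1 \leq m \leq n$.
\end{enumerate}
\end{thm}

Some effectiveness assumption is unavoidable here: two sets can have the same columns, listed differently, while only one of them satisfies \eqref{eq-kuyper} (Example \ref{ex-order}).

One might hope for an even more familiar problem than the one in Theorem \ref{thm-main}, such as the halting problem or the completions of Peano arithmetic. We show that these fail, although a problem capturing IPC can be effectively closed. Let $\DNR$ be the set of $f$ such that $f(q) \neq \phi_q(q)$ for all $q$, and let $\DNR_k = \DNR \cap k^\omega$.

\begin{thm}\label{thm-closed}
\begin{enumerate}[\rm (i)]
\item There is a $\Pi^0_1$ class $\B \subseteq 2^\omega$ with $\Th(\M/\B) = \IPC$.
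\item We have $\Th(\M/\B) \neq \IPC$ if $\B$ is a singleton, the class of completions of Peano arithmetic, $\DNR_k$ for some $k \geq 2$, or $\DNR$.
\end{enumerate}
\end{thm}

Sorbi and Terwijn \cite[Section 2]{sorbi-terwijn} asked what the theories of the factors by singletons are. Part (ii) does not determine them, but rules out IPC. We also do not characterise all problems $\B$ with $\Th(\M/\B)=\IPC$.

The positive results follow Skvortsova's strategy of placing finite Brouwer algebras in intervals of $\M$, and use Kuyper's idea of obtaining these intervals from antichains given by the Posner--Robinson theorem. Both authors work with upwards closed problems, which is not enough for Theorem \ref{thm-main}. We replace them by problems whose solutions may break off once, and we use a uniform Posner--Robinson theorem. The negative results rest on a compactness argument of Helly type.

We identify sets with their characteristic functions and finite objects with their codes. The symbol $\conc$ denotes concatenation, $\PP(W)$ is the power set of $W$, and $f =^* g$ means that $f$ and $g$ differ in finitely many places. An empty join is computable. For background on computability and randomness we refer to Downey and Hirschfeldt \cite{dh}.

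\section{Preliminaries}

A \emph{mass problem} is a subset of $\omega^\omega$. We write $\A \leq_\M \B$ if some Turing functional maps $\B$ into $\A$. The degrees of this reducibility form the Brouwer algebra $\M$, with join, meet and implication induced by
\begin{align*}
\A \oplus \B &= \{f \oplus g \mid f \in \A,\ g \in \B\},\\
\A \otimes \B &= 0 \conc \A \cup 1 \conc \B,\\
\A \to \B &= \{n \conc f \mid \Phi_n(f \oplus g) \in \B \text{ for all } g \in \A\}.
\end{align*}
We view a solution of $\A \to \B$ as a functional with an oracle which maps $\A$ into $\B$.

In a Brouwer algebra $\BB$, the connectives $\wedge,\vee,\to,\bot$ are interpreted by $\oplus,\otimes,\to,1$. The \emph{theory} $\Th(\BB)$ consists of the formulas with value $0$ under all valuations, and it always contains IPC. An interval $[x,y]$ of $\BB$ is a Brouwer algebra with implication $(u \to v) \oplus x$. We identify the factor $\M/\B$ with the interval $[0,\B]$.

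\begin{lem}[{\cite[Lemma 4]{skvortsova}, \cite[Lemma 4.9]{kuyper}}]\label{lem-interval}
For all elements $x,z$ of a Brouwer algebra, $\Th([0,z]) \subseteq \Th([x,x \oplus z])$.
\end{lem}

\begin{defi}
A \emph{complex} is a pair $(W,K)$, where $W \subseteq \omega \setminus \{0\}$ is finite and $K \subseteq \PP(W)$ is closed under subsets and contains $\emptyset$ and all singletons, but not $W$. We let $\BB(W,K)$ consist of the families $U$ which are closed under subsets and satisfy $K \subseteq U \subseteq \PP(W)$, ordered by $\supseteq$.
\end{defi}

Note that $|W| \geq 2$. The order $\BB(W,K)$ is a Brouwer algebra with $0 = \PP(W)$, $1 = K$, join $\cap$ and meet $\cup$. Its implication is
\[U \to V = \bigcap_{Y \in U} V_Y, \quad\text{where } V_Y = \{Z \subseteq W \mid Z \cap Y \in V\}.\]

\begin{prop}\label{prop-complete}
Every formula outside $\IPC$ is refuted in $\BB(W,K)$ for some complex $(W,K)$.
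\end{prop}
\begin{proof}
If $K$ need not contain the singletons, this is due to Skvortsova; see \cite[Proposition 4.6]{kuyper}, where these algebras are denoted by $\BB_n/x$. Given such a pair, take a new point $d$ and put $W' = W \cup \{d\}$ and $K' = \PP(W) \cup \{Y \cup \{d\} \mid Y \in K\}$. Then $(W',K')$ is a complex. The map $Y \mapsto Y \cup \{d\}$ is an order isomorphism from $\PP(W) \setminus K$ onto $\PP(W') \setminus K'$, so the two algebras are isomorphic.
\end{proof}

We will use the following classical facts.

\begin{thm}[Jockusch and Soare \cite{js}]\label{thm-cone}
If $y$ computes none of $b_0,b_1,\dots$, then every non-empty $\Pi^0_1(y)$ subset of $2^\omega$ has a member $c$ such that $y \oplus c$ computes none of them.
\end{thm}

\begin{thm}[see \cite{dh}]\label{thm-random}
Let $A$ and $Z$ be sets.
\begin{enumerate}[\rm (i)]
\item The halting probability $\Omega^Z$ is Martin-L\"of random relative to $Z$, and its left cut is c.e.\ in $Z$.
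\item A set which is Martin-L\"of random relative to $Z'$ is in no null $\Pi^0_2(Z)$ class.
\item {\rm (Sacks)} If $\{R \mid A \leq_T Z \oplus R\}$ has positive measure, then $A \leq_T Z$.
\end{enumerate}
\end{thm}

\section{Representing finite Brouwer algebras in $\M$}

We begin by isolating what is needed to carry out Skvortsova's strategy.

\begin{defi}
Let $(W,K)$ be a complex. Let $\alpha$ assign a mass problem to each $Y \subseteq W$, such that $Y \subseteq Z$ implies $\alpha(Y) \subseteq \alpha(Z)$. For $U \in \BB(W,K)$ put
\[\beta(U) = \{Y \conc f \mid Y \in U,\ f \in \alpha(Y)\}.\]
We call $\alpha$ a \emph{representation of $(W,K)$ over $\B$} if for all $Y,Z \subseteq W$ and $U \in \BB(W,K)$:
\begin{enumerate}[\rm (R1)]
\item $\alpha(Y) \oplus \alpha(Z) \geq_\M \alpha(Y \cap Z) \otimes \beta(K)$;
\item $\alpha(W) \oplus (\alpha(Y) \to \beta(U)) \geq_\M \beta(U_Y)$;
\item if $\alpha(W) \geq_\M \beta(U)$, then $W \in U$;
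\item $\alpha(W) \oplus \B \equiv_\M \beta(K)$.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop-rep}
If every complex has a representation over $\B$, then $\Th(\M/\B) = \IPC$.
\end{prop}
\begin{proof}
Let $\alpha$ represent $(W,K)$ over $\B$. We show that $\beta$ is a homomorphism from $\BB(W,K)$ to the interval $[\alpha(W),\beta(K)]$. It maps into this interval and preserves the bounds, and clearly $\beta(U \cup V) \equiv_\M \beta(U) \otimes \beta(V)$.

Since $\beta(U \cap V)$ is contained in both $\beta(U)$ and $\beta(V)$, it lies above their join. Conversely, given $Y \conc f \in \beta(U)$ and $Z \conc g \in \beta(V)$, we apply (R1) to $f \oplus g$. As $Y \cap Z \in U \cap V$ and $K \subseteq U \cap V$, this yields an element of $\beta(U \cap V)$. Thus $\beta$ preserves joins.

For implication, $\beta(U) \oplus \beta(U \to V) \equiv_\M \beta(U \cap (U \to V)) \geq_\M \beta(V)$ shows that $\beta(U \to V) \geq_\M \alpha(W) \oplus (\beta(U) \to \beta(V))$. On the other hand, for each $Y \in U$ we have by (R2) that
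\[\alpha(W) \oplus (\beta(U) \to \beta(V)) \geq_\M \alpha(W) \oplus (\alpha(Y) \to \beta(V)) \geq_\M \beta(V_Y),\]
and the join of these $\beta(V_Y)$ is $\beta(U \to V)$.

By (R3), only $0$ is mapped to the least element of the interval. Together with (R4) and Lemma \ref{lem-interval} this gives
\[\Th(\M/\B) \subseteq \Th([\alpha(W),\beta(K)]) \subseteq \Th(\BB(W,K)).\]
Now apply Proposition \ref{prop-complete}.
\end{proof}

The next construction is a variant of the antichain embedding in \cite[Theorem 3.3]{kuyper}. A solution lists a fixed set $e$, but may at some point break off and solve another problem. Operations of this kind were studied by Higuchi and Kihara \cite{hk} as disjunctions with a mind change.

\begin{thm}\label{thm-break}
Let $(W,K)$ be a complex, let $e \in 2^\omega$ and let $\HH \subseteq C(\{e\})$. For $w \in W$ let $D_w \not\geq_T e$, and assume that $D_w \oplus D_{w'} \geq_T e$ whenever $w \neq w'$. Then
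\[\alpha(Y) = \{e\} \cup \{(e \uh t) \conc 2 \conc 0 \conc h \mid t \in \omega,\ h \in \HH\} \cup \{(e \uh t) \conc 2 \conc w \conc D_w \mid t \in \omega,\ w \in Y\}\]
satisfies {\rm (R1)}, {\rm (R2)} and {\rm (R3)}.
\end{thm}
\begin{proof}
We say that an element of $\alpha(W)$ \emph{breaks} at the position of its first $2$, and we call the next value its \emph{label}. Given an element of $\alpha(Y)$ and an initial segment $e \uh s$ which we have already output, we can \emph{switch} to that element: we continue with its values from position $s$ on, unless it breaks before $s$, in which case we continue with its values from the break on. The result is again in $\alpha(Y)$.

(R1): Given $x \in \alpha(Y)$ and $y \in \alpha(Z)$, we compute an element of $\alpha(Y \cap Z)$. We copy $e$ as long as one of $x,y$ has not broken. Suppose both break. If one of them has label $0$, we switch to that one. If they have the same label $w \in W$, then $w \in Y \cap Z$ and we switch to $x$. Otherwise they provide $D_w$ and $D_{w'}$ with $w \neq w'$, from which we compute the rest of $e$. Only finitely many reductions are involved, so this is uniform.

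(R2): We are given $x \in \alpha(W)$ and a functional $\Phi$, with an oracle, mapping $\alpha(Y)$ into $\beta(U)$. Run $\Phi$ on the initial segments of $x$ until either $x$ breaks or $\Phi$ outputs its first value. One of these happens, because $e \in \alpha(Y)$. If $x$ breaks first, its label gives us a $w$ with $x \in \alpha(\{w\})$. We output $\{w\} \conc x$, which is correct as $\{w\} \in K \subseteq U_Y$.

Otherwise $\Phi$ outputs a first value $Y'$ on an initial segment of $e$, so $Y' \in U$. We output $Z = Y' \cup (W \setminus Y)$, which is in $U_Y$, and start copying $x$. If $x$ never breaks or its label is not in $Y$, then $x \in \alpha(Z)$ and we just keep copying. If its label is in $Y$, then $x \in \alpha(Y)$, so $\Phi(x) = Y' \conc y$ for some $y \in \alpha(Y') \subseteq \alpha(Z)$. In that case we switch to $y$ instead of copying the break.

(R3): Let $\Phi$ be a Turing functional mapping $\alpha(W)$ into $\beta(U)$. Fix $t$ such that $\Phi(e \uh t)$ outputs a first value $Y \in U$. For $w \in W$, applying $\Phi$ to $(e \uh t) \conc 2 \conc w \conc D_w$ shows that $D_w$ computes an element of $\alpha(Y)$. Hence it computes $e$ or some $D_{w'}$ with $w' \in Y$. By our assumptions this forces $w \in Y$. So $W = Y \in U$.
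\end{proof}

\section{From weak independence to factors capturing IPC}

To obtain (R4) for problems which are not upwards closed, we need a version of the theorem of Posner and Robinson \cite{pr} with a single decoding functional. We prove it using the forcing of Kumabe and Slaman (see Shore and Slaman \cite{ss}) and cone avoidance.

\begin{lem}\label{lem-pr}
Let $z \in \omega^\omega$ compute none of the sets $e,b_0,b_1,\dots$. Then there are $D \geq_T z$ with $D \not\geq_T e$ and a Turing functional $\Gamma$ with binary values such that, for all $i$ and $m$,
\[\Gamma(D,m,b_m) = e \quad\text{and}\quad \Gamma(D,i,b_m) =^* e.\]
\end{lem}
\begin{proof}
An \emph{axiom} is a tuple $(i,\tau,n,v)$ with $\tau \in 2^{<\omega}$ and $v \in \{0,1\}$. It is \emph{correct} if $v = e(n)$, and it \emph{hits} $c \in 2^\omega$ if $\tau \subset c^{[i]}$. We build an infinite sequence $G$ of axioms and put $D = z \oplus G$. We let $\Gamma(D,i,b)(n)$ be the $v$ of the first axiom $(i,\tau,n,v)$ in $G$ with $\tau \subset b$. Define sets $p_0,p_1,\dots$ by $p_0^{[i]} = b_i$ and $p_{m+1}^{[i]} = b_m$ for all $i$.

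At the start of stage $s$ we have a finite initial segment $\sigma_s$ of $G$ and a finite $X_s \subseteq 2^\omega$ such that $y_s = z \oplus \bigoplus X_s$ computes none of $e,b_0,b_1,\dots$. Both are initially empty. Call an extension of $\sigma_s$ \emph{$X$-free} if none of its new axioms hits a member of $X$. Let $Q$ be the class of tuples $(c_0,\dots,c_s)$ for which there are no $n$ and $(X_s \cup \{c_0,\dots,c_s\})$-free extensions $\rho,\rho'$ with
\[\Phi_s(z \oplus \rho)(n){\downarrow} \neq \Phi_s(z \oplus \rho')(n){\downarrow}.\]
This is a $\Pi^0_1(y_s)$ class. There are two cases:
\begin{itemize}
\item $(p_0,\dots,p_s) \notin Q$. Take $\rho,\rho'$ witnessing this, and extend $\sigma_s$ to one of them on which $\Phi_s$ disagrees with $e$. Put $X_{s+1} = X_s$.
\item $(p_0,\dots,p_s) \in Q$. By Theorem \ref{thm-cone}, choose $(c_0,\dots,c_s) \in Q$ whose join with $y_s$ computes none of $e,b_0,b_1,\dots$. Put $X_{s+1} = X_s \cup \{c_0,\dots,c_s\}$.
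\end{itemize}
To finish the stage, append for all $i,m,n \leq s$ a correct axiom $(i,\tau,n,e(n))$ with $\tau \subset b_m$ which hits no member of $X_{s+1}$. This is possible because $b_m$ is not a column of any member of $X_{s+1}$.

These last axioms make each $\Gamma(D,i,b_m)$ total. An incorrect axiom added at stage $s$ hits none of $p_0,\dots,p_s$. So no incorrect axiom hits $p_0$ and only finitely many hit $p_{m+1}$, which gives the two equations.

Finally, $\Phi_s(D) \neq e$. This is clear in the first case. In the second case, all long enough initial segments of $G$ are $X_{s+1}$-free extensions of $\sigma_s$, and no two such extensions give conflicting outputs. So if $\Phi_s(D)$ is total, then $y_{s+1}$ computes it by searching through these extensions, and hence it is not $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
Fix a complex $(W,K)$ and put $K^+ = K \setminus \{\emptyset\}$. By weak independence there are $f_Y \in \B_{i_Y}$ for $Y \in K^+$ and a computable $F\colon \omega \to K^+$ such that $\bigoplus_{Y \neq F(i)} f_Y$ never computes an element of $\B_i$. Note that this forces $F(i_Y) = Y$. Put
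\[e = \bigoplus_{Y \in K^+} f_Y, \qquad z_w = \bigoplus_{w \in Y \in K^+} f_Y, \qquad \N_w = \bigcup\{\B_i \mid w \notin F(i)\}.\]
Then $z_w$ computes no element of $\N_w$. For $w' \neq w$ we have $f_{\{w'\}} \in \N_w$, so $z_w$ does not compute $e$ either.

List $\N_w$ as $b_0,b_1,\dots$, allowing repetitions. In case (b), do so in such a way that $\B_i = \{b_i\}$ whenever $w \notin F(i)$. Let $D_w \geq_T z_w$ and $\Gamma_w$ be given by Lemma \ref{lem-pr}. Then $D_w \not\geq_T e$, and for $w' \neq w$ we have $D_w \oplus D_{w'} \geq_T D_w \oplus f_{\{w'\}} \geq_T e$. In the three cases (a), (b), (c), let $\HH$ respectively be
\[C(\{e\}), \qquad \{e\}, \qquad \{h \in 2^\omega \mid h =^* e\},\]
and let $\alpha$ be as in Theorem \ref{thm-break}. By Proposition \ref{prop-rep} it remains to prove (R4).

First, let $x \in \alpha(W)$ and $i \conc f \in \B$. We output $F(i)$ and copy $x$, unless $x$ breaks with a label $w \in W \setminus F(i)$. If that happens, we break with label $0$ instead. Since $x$ now provides $D_w$, we can continue with an element of $\HH$: in case (a) we use $D_w \oplus f$, and in cases (b) and (c) we use $\Gamma_w(D_w,i,f)$. Thus $\alpha(W) \oplus \B \geq_\M \beta(K)$.

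Conversely, $\beta(K) \geq_\M \alpha(W)$ is clear. As $\alpha(\emptyset) \subseteq \alpha(\{w\})$, it suffices to show that $\alpha(Y) \geq_\M \B$ for $Y \in K^+$. Given $x \in \alpha(Y)$, we output $i_Y$, and then the bits of $f_Y$ as they appear in $e$, for as long as $x$ has not broken. If $x$ breaks with a label $w \in Y$, we compute the rest of $f_Y$ from $D_w$. Suppose it breaks with label $0$, followed by $h \in \HH$. In case (a) we append $h$, so that the output computes $f_Y$. In cases (b) and (c) we read the remaining bits from $h$ instead of from $e$, which gives $f_Y$ or a finite variant of it, respectively. In all cases the output lies in $\B$.
\end{proof}

\begin{cor}
Suppose that no column of $A$ is computable from finitely many of the other columns. Then \eqref{eq-kuyper} holds, and also $\Th(\M/\{i \conc A^{[i]} \mid i \in \omega\}) = \IPC$.
\end{cor}
\begin{proof}
Given $n$, take $f_l = A^{[l]}$. Let $F(i) = i$ for $1 \leq i \leq n$, and $F(i) = 1$ otherwise.
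\end{proof}

This hypothesis is already strictly weaker than computable independence. Indeed, it is preserved if we code $A^{[0]}$ into the first bits of the other columns.

We now turn to the arithmetical hierarchy.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\B_i$ be the class of sets which are $\Sigma^0_i$ but not $\Pi^0_i$; in particular $\B_0 = \emptyset$. These classes are countable and closed under finite changes, so by Theorem \ref{thm-general} we only need to show that they are weakly independent.

For $l \geq 1$ let $R_l$ be the binary expansion of $\Omega^{\emptyset^{(2l-1)}}$ and let $f_l$ be its left cut. Then $f_l$ is $\Sigma^0_{2l}$, and $f_l \equiv_T R_l \not\leq_T \emptyset^{(2l-1)}$. Hence $f_l \in \B_{2l}$. Given $n$, we use $f_1,\dots,f_n$. For $1 \leq k \leq n$ put $F(2k-1) = F(2k) = k$, and put $F(i) = 1$ for all other $i$.

Assume towards a contradiction that some $A \in \B_i$ is computable from $\bigoplus_{l \neq F(i)} f_l$. This join is computable from $\emptyset^{(2n)}$, so $1 \leq i \leq 2n$. Let $k = F(i)$, so that $A \leq_T \emptyset^{(2k)}$. Take the least $m \geq 0$ such that $A \leq_T \bigoplus_{l \leq m,\, l \neq k} f_l$; then $m \neq k$. If $m < k$, then $A \leq_T \emptyset^{(2k-2)}$, so $A$ is $\Pi^0_i$, a contradiction.

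So $m > k$. Put $Z = \bigoplus_{l < m,\, l \neq k} f_l$ and fix $\Phi$ with $\Phi(Z \oplus R_m) = A$. Both $Z$ and $A$ are computable from $\emptyset^{(2m-2)}$, so $\{R \mid \Phi(Z \oplus R) = A\}$ is a $\Pi^0_2(\emptyset^{(2m-2)})$ class. It contains $R_m$, which is random relative to $\emptyset^{(2m-1)}$. By Theorem \ref{thm-random} the class has positive measure, and therefore $A \leq_T Z$. This contradicts the minimality of $m$.
\end{proof}

\section{A $\Pi^0_1$ class capturing IPC}

Representations can also be obtained from a finite injury construction.

\begin{proof}[Proof of Theorem \ref{thm-closed}(i)]
Fix a computable list $(W_q,K_q)_{q \in \omega}$ in which every complex occurs infinitely often. We will define a partial computable function $q \mapsto w_q \in W_q$ and put
\[S_q = \{Y \in K_q \mid w_q \text{ is undefined or } w_q \in Y\}, \qquad \B = \prod_{q \in \omega} S_q.\]
Each $S_q$ is non-empty. Moreover $\B$ is a computably bounded $\Pi^0_1$ class, so it is Medvedev equivalent to a $\Pi^0_1$ subset of $2^\omega$.

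Call a string or function $b$ \emph{valid off $q$} if $b(r) \in S_r$ for all $r \neq q$ in its domain. For each complex $(W,K)$ and Turing functional $\Psi$ we have the following requirement. There are $q$ with $(W_q,K_q) = (W,K)$ and a function $b$ valid off $q$ such that, if $\Psi(q \conc b)(0)$ converges to some $Y \subsetneq W$, then $w_q$ is defined and $w_q \notin Y$.

Order the requirements by priority, and give each a fresh witness $q$ with the right complex. A requirement waits for a string $\sigma$ which currently appears valid off $q$ and for which $\Psi(q \conc \sigma)(0)$ converges to some $Y \subsetneq W$. It then acts by defining $w_q$ to be an element of $W \setminus Y$, and all requirements of lower priority receive fresh witnesses greater than $|\sigma|$. At each stage we let the highest priority requirement act which is able to and has not yet acted on its current witness. By induction, each requirement has a final witness $q$. If it acts on $q$, then $\sigma$ remains valid off $q$ and so extends to a suitable $b$. If it does not, then any $b \in \B$ is suitable.

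Now fix a complex $(W,K)$. Let $\alpha(Y)$ consist of those $q \conc b$ such that $(W_q,K_q) = (W,K)$, the function $b$ is valid off $q$, and $w_q$ is undefined or in $Y$. For such $q$, define the \emph{value at $q$} of $Y' \conc q' \conc b' \in \beta(U)$ to be $Y'$ if $q' = q$, and $b'(q)$ otherwise. This value is in $U$, and it contains $w_q$ if that is defined. We verify that $\alpha$ is a representation over $\B$; Proposition \ref{prop-rep} then finishes the proof.

(R1): Let $q \conc b \in \alpha(Y)$ and $q' \conc b' \in \alpha(Z)$. If $q = q'$, then $q \conc b \in \alpha(Y \cap Z)$. Otherwise $b'(q) \conc q \conc b \in \beta(K)$.

(R2): Let $q \conc b \in \alpha(W)$ and let $\Phi$ map $\alpha(Y)$ into $\beta(U)$. Wait until either $w_q$ is defined, or enough of $\Phi(q \conc b)$ has appeared to read off a value $Y' \in U$ at $q$. One of these happens, since $q \conc b \in \alpha(Y)$ if $w_q$ is undefined. In the first case output $\{w_q\} \conc q \conc b$. In the second case output $(Y' \cup (W \setminus Y)) \conc q \conc b$. This is correct because $w_q \in Y$ implies $w_q \in Y'$.

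(R3): Suppose $\Phi$ maps $\alpha(W)$ into $\beta(U)$ and $W \notin U$. Then the functional which on $q \conc b$ outputs the value of $\Phi(q \conc b)$ at $q$ violates its requirement.

(R4): From $q \conc b \in \alpha(W)$ and $b' \in \B$ we get $b'(q) \conc q \conc b \in \beta(K)$. From $Y \conc q \conc b \in \beta(K)$ we get $q \conc b \in \alpha(W)$, and changing $b(q)$ to $Y$ gives an element of $\B$.
\end{proof}

\section{Factors which do not capture IPC}

We first show that the number $n$ cannot be erased from the problem in Theorem \ref{thm-main}. The argument adapts Skvortsova's observation \cite[p.\ 138]{skvortsova} about upwards closed problems.

\begin{prop}
If $\B \subseteq 2^\omega$ is non-empty and closed under finite changes, then $\M/\B$ validates the Kreisel--Putnam formula $(\neg p \to q \vee r) \to (\neg p \to q) \vee (\neg p \to r)$, which is not in $\IPC$.
\end{prop}
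\begin{proof}
Let $\LL$ be a mass problem. View each function as an enumeration, with pauses, of triples $(\tau,n,v)$ with $v \in \{0,1\}$. Let $\N$ consist of the enumerations with the following property: for each $g \in \LL$, the map sending $n$ to the $v$ of the first triple $(\tau,n,v)$ with $\tau \subset g$ is total and in $\B$. Then $\N \equiv_\M \LL \to \B$ and $\N \neq \emptyset$, and $\rho \conc \N \subseteq \N$ for every string $\rho$. Given $\Psi$ mapping $\N$ into $\C_0 \otimes \C_1$, search for $\rho$ such that $\Psi(\rho)$ outputs a first value $j$. Then $f \mapsto \Psi(\rho \conc f)$ maps $\N$ into $j \conc \C_j$.
\end{proof}

For the remaining results we use, for $N \geq 3$, the formula
\[\psi_N = \bigg(\bigwedge_{i \neq j} \neg(p_i \wedge p_j) \wedge \bigwedge_i \Big(\neg p_i \to \bigvee_{j \neq i} p_j\Big)\bigg) \to \bigvee_i \neg p_i,\]
with indices in $\{1,\dots,N\}$. It is not in IPC: consider a root with $N$ maximal points above it, and let $p_i$ hold only at the $i$th of these. Similar formulas occur in Jankov's work on realisability, as does the idea of verifying them by running computations in parallel; see Plisko \cite{plisko}.

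\begin{defi}
An \emph{array} is a family $(S(q,v))_{q,v \in \omega}$ such that either every $S(q,v)$ is $\emptyset$ or $\omega^\omega$, or every $S(q,v)$ is a cone $C(\{a\})$ with $a \in 2^\omega$. Its mass problem is
\[\B_S = \{b \oplus h \mid h \in S(q,b(q)) \text{ for all } q\}.\]

A \emph{pattern} is a subset of $\omega \times \omega$. The pattern of a function $y$ is $\{(q,v) \mid y \in S(q,v)\}$. A \emph{selector} for a family of patterns is a function whose graph is contained in all of them. A class $\T$ of patterns is \emph{$k$-Helly} if, whenever $\SSS_1,\dots,\SSS_r \subseteq \T$ and every union of at most $k$ of these families has a selector, the union of all of them has a selector.
\end{defi}

\begin{thm}\label{thm-helly}
Let $S$ be an array and $k \geq 1$. Suppose some $k$-Helly $\Pi^0_1$ class $\T$ contains the pattern of every function. Then $\psi_N \in \Th(\M/\B_S)$ for $N = 4^k + 3$.
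\end{thm}
\begin{proof}
Write $\B = \B_S$, and let the $p_i$ be interpreted by mass problems $\LL_i$. We say that $b \oplus h$, or an initial segment of it, \emph{selects $v$ at $q$} if $b(q) = v$.

We first describe the negations. A triple $(\tau,q,v)$ is \emph{$i$-sound over $y$} if $y \oplus g \in S(q,v)$ for all $g \in \LL_i$ extending $\tau$. This is preserved when the degree of $y$ increases. A set of triples \emph{covers} $\LL_i$ if for all $g \in \LL_i$ and all $q$ it contains some $(\tau,q,v)$ with $\tau \subset g$. View the even positions of a string or function $r$ as enumerating, with pauses, a set $E(r)$ of triples. Let $\N_i$ consist of the functions $r$ such that $E(r)$ covers $\LL_i$ and its triples are $i$-sound over the odd half of $r$.

Then $\N_i \equiv_\M \LL_i \to \B$. Indeed, given $r \in \N_i$ and $g \in \LL_i$, read off $b(q)$ from the first applicable triple and let $h = r \oplus g$. Conversely, given a functional from $\LL_i$ to $\B$, list the triples $(\tau,q,v)$ such that its output on $\tau$ selects $v$ at $q$, and put its oracle in the odd half.

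Let $x$ solve the premise of $\psi_N$. Uniformly in $x$ we obtain $x$-computable functionals $\Phi_{ij}$ from $\LL_i \times \LL_j$ to $\B$ for $i \neq j$, and $\Psi_i$ from $\N_i$ to $\bigcup_{j \neq i} j \conc \LL_j$. We have to find, uniformly in $x$, an index $l$ and a solution of $\LL_l \to \B$.

For $g \in \LL_l$ and $i \neq l$, let $E_i(g)$ be the set of $(\tau,q,v)$ such that $\Phi_{il}(\tau,\tau')$ selects $v$ at $q$ for some $\tau' \subset g$. This set covers $\LL_i$, and its triples are $i$-sound over $x \oplus g$. By continuing a string $\rho$ with an enumeration of $E_i(g)$ on the even positions and with $y$ on the odd positions, we see the following.
\begin{itemize}
\item[$(*)$] If $y \geq_T x \oplus g$ and the triples in $E(\rho)$ are $i$-sound over $y$, then $y$ computes an $r \in \N_i$ extending $\rho$ with $E(r) = E(\rho) \cup E_i(g)$. For $y = x \oplus g$ this is uniform.
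\end{itemize}

\medskip
Next, we define a theory $\Theta$ in classical propositional logic, with atoms $a(i,\tau)$ and $s(q,v)$. Write $[\tau,q,v]_i$ for $a(i,\tau) \to s(q,v)$. The axioms are:
\begin{enumerate}[\rm (T1)]
\item a c.e.\ set of formulas expressing that $\{(q,v) \mid s(q,v)\} \in \T$;
\item $a(i,\tau') \to a(i,\tau)$, for $\tau \subseteq \tau'$;
\item $a(i,\tau) \wedge a(j,\tau') \to s(q,v)$, if $i \neq j$ and $\Phi_{ij}(\tau,\tau')$ selects $v$ at $q$;
\item $a(l,\emptyset) \wedge \bigwedge_{\xi \in E(\rho)} [\xi]_i \to a(j,\tau)$, if $l,j \neq i$ and $\Psi_i(\rho) \supseteq j \conc \tau$.
\end{enumerate}
Call a triple $\xi$ \emph{$i$-safe} if $\Theta$ proves $[\xi]_i$. The $i$-safe triples are c.e.\ uniformly in $x$.

The models of $\Theta$ form a compact metrisable space. Each model has a pattern in $\T$, so we can speak of selectors for sets of models. For $g \in \LL_i$ let $\V(i,g)$ be the closed set of models satisfying $a(i,\tau)$ for all $\tau \subset g$. Applying (T3) to $\Phi_{ij}(g,g')$ gives:
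\begin{itemize}
\item[$(**)$] If $i \neq j$, $g \in \LL_i$ and $g' \in \LL_j$, then $\V(i,g) \cap \V(j,g')$ has a selector.
\end{itemize}

Given a Turing ideal $I$ containing $x$, let the valuation $V_I$ make $a(i,\tau)$ true if $I$ contains an element of $\LL_i$ extending $\tau$, and $s(q,v)$ true if $I$ meets $S(q,v)$. Call $I$ \emph{saturated} if, whenever $a(i,\tau)$ is false in $V_I$, there is a $y \in I$ over which all triples $(\tau,q,v)$ are $i$-sound. The ideal $\omega^\omega$ is vacuously saturated; we write $V_0$ for its valuation.

If $I$ is saturated, then $V_I$ is a model of $\Theta$. Indeed, (T1) holds because the pattern of $V_I$ is a directed union of patterns of functions and $\T$ is closed. Axioms (T2) and (T3) are immediate. If the premise of (T4) holds, then $I$ contains some $g \in \LL_l$, and each triple in $E(\rho)$ is $i$-sound over some element of $I$. By $(*)$, the ideal contains an $r \in \N_i$ extending $\rho$, and $\Psi_i(r)$ provides a witness for $a(j,\tau)$.

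\medskip
\emph{Claim 1: every $j$-safe triple is $j$-sound over $x$.}

Let $g \in \LL_j$ extend $\tau$, and suppose $x \oplus g \notin S(q,v)$. It suffices to find a saturated ideal which contains $x \oplus g$ and misses $S(q,v)$, since this gives a model refuting $[\tau,q,v]_j$. If $S(q,v) = \emptyset$, take $\omega^\omega$. Otherwise the array consists of cones, and $S(q,v) = C(\{c\})$ for some set $c$. Let $e$ be a set lying in all cones of the array. By Lemma \ref{lem-pr} there is a $y_0 \geq_T x \oplus g$ with $y_0 \not\geq_T e$ and $y_0 \oplus c \geq_T e$.

Go through all pairs $(i,\sigma)$. At step $n$, if some $g' \in \LL_i$ extending $\sigma$ satisfies $y_n \oplus g' \not\geq_T e$, put $y_{n+1} = y_n \oplus g'$. Otherwise put $y_{n+1} = y_n$, and note that all triples with first entry $\sigma$ are $i$-sound over $y_n$. The ideal generated by the $y_n$ is thus saturated. It does not contain $e$, so it does not contain $c$. This proves the claim.

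\medskip
\emph{Claim 2: for some $l \in \{1,2\}$, the $l$-safe triples cover $\LL_l$.}

Suppose not. For $l = 1,2$ fix $g_l \in \LL_l$ and $q_l$ such that no $(\tau,q_l,v)$ with $\tau \subset g_l$ is $l$-safe. Put $\V_l = \V(l,g_l)$. By compactness and (T2), for each $v$ some model in $\V_l$ refutes $s(q_l,v)$. So $\V_l$ has no selector.

There is a set $P_l \subseteq \V_l$ of at most $k$ models such that $O \cap \V_l$ has no selector for any open $O \supseteq P_l$. For otherwise the sets $O^k$, with $O$ open and $O \cap \V_l$ having a selector, would cover the compact space $\V_l^k$. By the Lebesgue number lemma we could then split $\V_l$ into finitely many pieces, any $k$ of which lie in one such $O$. This contradicts $\T$ being $k$-Helly.

Let $P = P_1 \cup P_2 \cup \{V_0\}$. All sets $P \cap \V(i,g)$ contain $V_0$, so there are at most $4^k$ of them. By $(**)$, a set without a selector occurs among them for at most one $i$. Since $N - 2 > 4^k$, we can fix $i \geq 3$ such that $P \cap \V(i,g)$ has a selector for every $g \in \LL_i$.

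Let $E$ be the set of triples $\xi$ such that $[\xi]_i$ holds in all models in $P$. Then $E$ covers $\LL_i$. Indeed, given $g \in \LL_i$, take a selector $b$ for $P \cap \V(i,g)$, and take $\tau \subset g$ so long that $a(i,\tau)$ fails in all other members of $P$. Then $(\tau,q,b(q)) \in E$ for all $q$. Let $h$ lie in every non-empty $S(q,v)$. As $V_0 \in P$, the triples in $E$ are $i$-sound over $h$. So an enumeration of $E$ joined with $h$ is in $\N_i$. It therefore has an initial segment $\rho$ on which $\Psi_i$ outputs a first value $j \neq i$. Let $O$ be the open set of models satisfying $[\xi]_i$ for all $\xi \in E(\rho)$. Then $O \supseteq P$.

Choose $l \in \{1,2\}$ with $l \neq j$. By $(*)$ there is an $r \in \N_i$ extending $\rho$ with $E(r) = E(\rho) \cup E_i(g_l)$. Write $\Psi_i(r) = j \conc g'$, where $g' \in \LL_j$. Every model in $O \cap \V_l$ satisfies $a(l,\emptyset)$, and by (T3) and the choice of $O$ it satisfies $[\xi]_i$ for all $\xi \in E(r)$. By (T4) it lies in $\V(j,g')$. So $O \cap \V_l$ has a selector by $(**)$, contradicting the choice of $P_l$. This proves the claim.

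\medskip
We can now give the algorithm. For $i = 1,2$, compute from $x$ a function $r_i$ which enumerates the $i$-safe triples and has odd half $x$. By the two claims, $r_i \in \N_i$ for at least one $i$. So we can search for $i \in \{1,2\}$ and $\rho \subset r_i$ such that $\Psi_i(\rho)$ outputs a first value $j \in \{1,\dots,N\} \setminus \{i\}$. Choose $l \notin \{i,j\}$. Given $g \in \LL_l$, Claim 1 and $(*)$ let us compute from $x \oplus g$ an $r \in \N_i$ extending $\rho$. Then $\Psi_i(r) = j \conc g'$ with $g' \in \LL_j$, and $\Phi_{jl}(g',g) \in \B$. Thus we have solved $\LL_l \to \B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-closed}(ii)]
A product $\prod_q S_q$ is Medvedev equivalent to $\B_S$, where $S(q,v) = \omega^\omega$ if $v \in S_q$ and $S(q,v) = \emptyset$ otherwise.

First suppose $S_q \subseteq \{0,\dots,k-1\}$ for all $q$, and let $\T$ consist of all subsets of $\omega \times \{0,\dots,k-1\}$. If a subfamily of $\T$ has no selector, then there is a $q$ such that for each $v < k$ some member omits $(q,v)$. These at most $k$ members already have no selector. So $\T$ is $k$-Helly and Theorem \ref{thm-helly} applies. This covers $\DNR_k$. It also covers the completions of Peano arithmetic, which are Medvedev equivalent to $\DNR_2$, and all singletons, since a function can be replaced by its graph.

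For $\DNR$, take computable $u_0,u_1$ such that $\phi_q(q) = \langle v_0,v_1 \rangle$ implies $\phi_{u_i(q)}(u_i(q)) = v_i$ for $i = 0,1$. Let $\T$ consist of the patterns $t$ such that, for all $q,v_0,v_1$,
\[(u_0(q),v_0) \in t \text{ or } (u_1(q),v_1) \in t \quad\Longrightarrow\quad (q,\langle v_0,v_1 \rangle) \in t.\]
This $\Pi^0_1$ class contains $\{(q,v) \mid v \neq \phi_q(q)\}$, which is the pattern of every function. If $b_0$ and $b_1$ are selectors for two subfamilies of $\T$, then $q \mapsto \langle b_0(u_0(q)), b_1(u_1(q)) \rangle$ is a selector for their union. So $\T$ is $1$-Helly, and $\psi_7 \in \Th(\M/\DNR)$.
\end{proof}

The class built in the previous section is also a product, so the uniform bound on the $S_q$ cannot be replaced by a computable one. We leave open whether the factor by $\{f \in \DNR \mid \forall q\, (f(q) < h(q))\}$ captures IPC for some unbounded, non-decreasing computable $h$.

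\section{The exact condition on the columns}

We now combine the positive and negative results.

\begin{proof}[Proof of Theorem \ref{thm-exact}]
For (iii)$\Rightarrow$(ii), let $F(i)$ be the least $m$ with $A^{[i]} \not\leq_T \bigoplus_{l \neq m} f_l$. This function is computable by the assumption on $A$. The implication (ii)$\Rightarrow$(i) is Theorem \ref{thm-general}(a).

For (i)$\Rightarrow$(iii), suppose that (iii) fails for $n = k$. Then it fails for all $n \geq k$, because deleting $f_n$ from a witness for $n$ leaves a witness for $n-1$. Put $S(q,v) = C(\{A^{[v]}\})$ for all $q$, so that $\B_S$ is Medvedev equivalent to the problem in \eqref{eq-kuyper}. Call $t \subseteq \omega$ \emph{closed} if $j \in t$ whenever $A^{[j]} \leq_T \bigoplus_{i \in D} A^{[i]}$ for some finite $D \subseteq t$. The class $\T = \{\omega \times t \mid t \text{ is closed}\}$ is $\Pi^0_1$ and contains the pattern of every function.

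Intersections of closed sets are closed, and a subfamily of $\T$ has a selector if and only if its intersection is non-empty. So to see that $\T$ is $k$-Helly, it suffices to show that $n \leq k$ whenever $t_1,\dots,t_n$ is a minimal family of closed sets with empty intersection. Choose $i_m \in \bigcap_{l \neq m} t_l$. If $A^{[j]} \leq_T \bigoplus_{l \neq m} A^{[i_l]}$, then $j \in t_m$. Hence $A^{[i_1]},\dots,A^{[i_n]}$ witness (iii) for $n$, so $n < k$. By Theorem \ref{thm-helly}, (i) fails.
\end{proof}

In particular, no fixed finite amount of independence is enough.

\begin{ex}\label{ex-kwise}
Let $k \geq 1$. Every countable upper semilattice with a least element embeds in the Turing degrees (see Lachlan and Lebeuf \cite{ll}). Apply this to the subsets of $\omega$ of size at most $k$, with a top element added. We obtain sets $e,a_0,a_1,\dots$ such that no $a_i$ is computable from $k$ of the others, while the join of any $k+1$ of the $a_i$ is Turing equivalent to $e$. If $A$ has columns $a_0,a_1,\dots$, then Theorem \ref{thm-exact} applies and (iii) fails for $n = k+2$. So \eqref{eq-kuyper} fails.
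\end{ex}

Finally, for arbitrary $A$ there is no criterion which depends only on the set of columns.

\begin{ex}\label{ex-order}
Take $e,a_0,a_1,\dots$ as in Example \ref{ex-kwise} with $k = 1$. For the set with columns $e,a_0,a_1,\dots$, Theorem \ref{thm-exact} applies and (iii) fails for $n = 3$, so \eqref{eq-kuyper} fails. We list the same columns, with repetitions, in such a way that \eqref{eq-kuyper} holds.

Let $((W_m,K_m),n_m)_{m \in \omega}$ computably list all pairs of a complex and a number. Choose $w_m \in W_m$ such that $w_m \notin \phi_{n_m}(m)$ whenever this value is a proper subset of $W_m$. Let $A^{[\langle m,Y \rangle]}$ be $a_m$ if $w_m \in Y \in K_m$, and $e$ otherwise. For a complex $(W,K)$, let $M$ be the set of $m$ with $(W_m,K_m) = (W,K)$, and put
\[\alpha(Y) = \{m \conc g \mid m \in M, \text{ and either } g \geq_T e, \text{ or } w_m \in Y \text{ and } g \geq_T a_m\}.\]
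We check that this is a representation over the problem in \eqref{eq-kuyper}.

For (R1), send $m \conc g$ and $m' \conc g'$ to $m \conc (g \oplus g') \in \alpha(Y \cap Z)$.

For (R2), let $m \conc g \in \alpha(W)$ and let $\Phi$, with oracle $y$, map $\alpha(Y)$ into $\beta(U)$. Search for $\sigma$ such that $\Phi(m \conc \sigma)$ outputs a first value $Y'$. Since $m \conc \sigma \conc e \in \alpha(Y)$ for all $\sigma$, the search succeeds and $Y' \in U$. Output $(Y' \cup (W \setminus Y)) \conc m \conc (g \oplus y)$. This is correct: if $w_m \in Y \setminus Y'$, then applying $\Phi$ to $m \conc \sigma \conc g$ shows that $g \oplus y$ computes $e$ or some $a_{m'}$ with $m' \neq m$, and so it computes $e$ in either case.

For (R3), take $Y = W$, $g = a_m$ and $y$ computable. As $a_m \not\geq_T e$, the same search gives a partial computable map $m \mapsto Y' \in U$ with $w_m \in Y'$ for all $m \in M$. For an $m \in M$ such that $n_m$ is an index of this map, the choice of $w_m$ forces $Y' = W$.

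For (R4), send $m \conc g$ and $\langle m',Y \rangle \conc f$ to $Y \conc m \conc (g \oplus f)$ if $m' = m$ and $Y \in K$, and to $\emptyset \conc m \conc (g \oplus f)$ otherwise. Conversely, send $Y \conc m \conc g$ to $m \conc g$ and $\langle m,Y \rangle \conc g$. By Proposition \ref{prop-rep}, \eqref{eq-kuyper} holds.
\end{ex}

\begin{thebibliography}{99}

\bibitem{dh}
R.~G. Downey and D.~R. Hirschfeldt, \emph{Algorithmic randomness and complexity}, Springer, 2010.

\bibitem{gssss}
H.~Ganchev, P.~Shafer, T.~A. Slaman, A.~Sorbi, and M.~I. Soskova, \emph{Intuitionism and computing with partial information}, arXiv:2605.20841, 2026.

\bibitem{hk}
K.~Higuchi and T.~Kihara, \emph{Inside the Muchnik degrees I: Discontinuity, learnability and constructivism}, Ann. Pure Appl. Logic \textbf{165} (2014), 1058--1114.

\bibitem{js}
C.~G. Jockusch, Jr. and R.~I. Soare, \emph{$\Pi^0_1$ classes and degrees of theories}, Trans. Amer. Math. Soc. \textbf{173} (1972), 33--56.

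\bibitem{kuyper-muchnik}
R.~Kuyper, \emph{Natural factors of the Muchnik lattice capturing IPC}, Ann. Pure Appl. Logic \textbf{164} (2013), 1025--1036.

\bibitem{kuyper}
R.~Kuyper, \emph{Natural factors of the Medvedev lattice capturing IPC}, Arch. Math. Logic \textbf{53} (2014), 865--879. Numbering as in arXiv:1311.2010.

\bibitem{ll}
A.~H. Lachlan and R.~Lebeuf, \emph{Countable initial segments of the degrees of unsolvability}, J. Symbolic Logic \textbf{41} (1976), 289--300.

\bibitem{medvedev}
Yu.~T. Medvedev, \emph{Degrees of difficulty of the mass problems}, Dokl. Akad. Nauk SSSR \textbf{104} (1955), 501--504.

\bibitem{plisko}
V.~Plisko, \emph{A survey of propositional realizability logic}, Bull. Symbolic Logic \textbf{15} (2009), 1--42.

\bibitem{pr}
D.~B. Posner and R.~W. Robinson, \emph{Degrees joining to $0'$}, J. Symbolic Logic \textbf{46} (1981), 714--722.

\bibitem{ss}
R.~A. Shore and T.~A. Slaman, \emph{Defining the Turing jump}, Math. Res. Lett. \textbf{6} (1999), 711--722.

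\bibitem{skvortsova}
E.~Z. Skvortsova, \emph{A faithful interpretation of the intuitionistic propositional calculus by means of an initial segment of the Medvedev lattice}, Siberian Math. J. \textbf{29} (1988), 133--139.

\bibitem{sorbi-terwijn}
A.~Sorbi and S.~A. Terwijn, \emph{Intermediate logics and factors of the Medvedev lattice}, Ann. Pure Appl. Logic \textbf{155} (2008), 69--85. Numbering as in arXiv:math/0606494.

\bibitem{terwijn}
S.~A. Terwijn, \emph{Constructive logic and the Medvedev lattice}, Notre Dame J. Formal Logic \textbf{47} (2006), 73--82.

\end{thebibliography}

\end{document}
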